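\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Oof}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}

\begin{document}
\title{Four round distributed domination on graph classes with bounded expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Four round distributed domination}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kublenz, Siebertz and Vigny that,
on classes with bounded expansion, constantly many rounds of the LOCAL
model suffice to approximate a minimum dominating set within a constant
factor. Our algorithm is a single election rule. It runs in four rounds,
needs no information about the graph class, and has a smaller
approximation factor than theirs.

\keywords{Dominating set \and LOCAL algorithm \and Bounded expansion.}
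\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is dominating if it meets the closed
neighborhood of every vertex. The least size of such a set is denoted
by~$\gamma(G)$. On $n$-vertex graphs, the best approximation factor
achievable in polynomial time is essentially $\ln n$, unless
$\mathrm{P}=\mathrm{NP}$~\cite{DS14,Joh74}, while constant factors are
possible on graphs of bounded degeneracy~\cite{BU17}.

We consider the problem in the LOCAL model. The vertices of $G$ are
processors with distinct identifiers that exchange messages along the edges
in synchronous rounds. Message size and local computation are unrestricted.
Kuhn et al.~\cite{KMW16} showed that a constant factor cannot be reached in
constantly many rounds in general, and Dory et al.~\cite{DGI22} extended
this lower bound to graphs of arboricity two. On the positive side, such
algorithms were found by Lenzen et al.~\cite{LPW13} for planar graphs, by
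Amiri et al.~\cite{ASS19} for graphs of bounded genus, and by Czygrinow et
al.~\cite{CHWW18} for graphs excluding a topological minor.

All these classes have bounded expansion in the sense of Ne\v{s}et\v{r}il
and Ossona de Mendez~\cite{NO08}. In particular, they have bounded
$\nabla_1(G)$, the largest edge density of a graph obtained from a subgraph
of $G$ by contracting disjoint stars. Kublenz, Siebertz and
Vigny~\cite{KSV21} proved that this property is enough. Given a bound
on~$\nabla_1(G)$, their algorithm achieves the factor
$\Oof(\nabla_1(G)^{4t\nabla_1(G)+t})$ in constantly many rounds, where $t$
is least with $K_{t,t}\not\subseteq G$. It has three phases, and its
analysis rests on strong vertices, the pseudo-covers of~\cite{CHWW18}, and
domination sequences with decreasing size thresholds. The journal version
by Heydt et al.~\cite{HKOSV} keeps this structure.

Recent work has determined the best factors. For classes excluding a minor
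see Amiri and Siebertz~\cite{AS26} and, with short messages, Amiri,
Siebertz and Wawrzyniak~\cite{ASW26}. Closest to our work is that of
Picavet~\cite{Pic26}, who obtains the factor $d+1+\epsilon$ on graphs of
maximum average degree at most $d$ and bounded~$\nabla_1$. He forms the
hypergraph of all small sets $S$ whose common open neighborhood is
\emph{hard} to dominate, in the sense that this cannot be done with few
vertices outside~$S$. He reduces this hypergraph to bounded degree with the
sunflower lemma, bounds the number of vertices that lie in none of the
common neighborhoods, and then solves and rounds a linear program.

We also use hard sets, and make three observations about them. First, the
\emph{inclusion-minimal} hard sets need no sparsification, since a bounded
search tree enumerates them. This replaces both pseudo-covers and
sunflowers. Second, if hardness is defined with \emph{closed}
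neighborhoods, then every $N[v]$ is hard. Hence no vertex is left over, and
no further phase is needed. Third, a vertex can make one choice that is
correct for all thresholds at once, so it need not know a bound on
$\nabla_1(G)$. This gives the theorem of~\cite{KSV21} in the following
stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic LOCAL algorithm, without any input parameter, that
runs in four rounds and computes on every graph $G$ with at least one edge
a dominating set of size at most
\[
 8t\,(4\nabla_1(G))^{t-1}\cdot\gamma(G),
\]
where $t\le 2\nabla_1(G)+1$ is least with $K_{t,t}\not\subseteq G$. In
particular, this size is in
$\Oof(\nabla_1(G)^{4t\nabla_1(G)+t})\cdot\gamma(G)$.
\end{theorem}

On a graph without edges the algorithm returns $V(G)$, which is optimal.
The election rule is that \emph{every vertex $v$ elects one element of a
minimal hard subset of $N[v]$}. Its analysis uses no external result and
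has three steps.

\begin{enumerate}
\item Some set $D'$ of at most $2\gamma(G)$ vertices meets all hard sets
(Lemmas~\ref{lem:density} and~\ref{lem:hit}).
\item Starting in $D'$, every minimal hard set can be built one vertex at a
time, with boundedly many options in each step (Lemma~\ref{lem:tree}).
\item After at most $t$ steps, either the set is complete or fewer than
$2t$ vertices can have chosen it (Lemma~\ref{lem:count}).
\end{enumerate}

\section{Preliminaries}

Graphs are finite, simple and undirected. We write $N(v)$ for the set of
neighbors of $v$, $N[v]$ for $N(v)\cup\{v\}$, and $N_2[v]$ for the set of
vertices within distance two of $v$. A set $A\subseteq V(G)$ is a
\emph{cover} of $W\subseteq V(G)$ if it meets $N[w]$ for every $w\in W$.

A graph $H$ is an \emph{$r$-shallow minor} of $G$ if it arises from a
subgraph of $G$ by contracting disjoint connected subgraphs of radius at
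most $r$ and discarding loops and parallel edges. The maximum of
$|E(H)|/|V(H)|$ over these graphs is~$\nabla_r(G)$. A class has
\emph{bounded expansion} if each $\nabla_r$ is bounded on it.

\begin{tcolorbox}
For the analysis we fix a graph $G$ with at least one edge and a minimum
dominating set $D$. We put $\gamma\coloneqq|D|$,
$\nabla_1\coloneqq\nabla_1(G)$ and $k\coloneqq\lfloor4\nabla_1\rfloor$, and
let $t$ be the least positive integer with $K_{t,t}\not\subseteq G$.
\end{tcolorbox}

As $G$ has an edge, we have $\nabla_1\ge1/2$ and $k,t\ge2$. The subgraph
$K_{t-1,t-1}$ has density $(t-1)/2$, so $t\le2\nabla_1+1$.

Shallow minors enter only through the next lemma. It is a variant of an
argument of Lenzen et al.~\cite{LPW13} that is also used
in~\cite{ASS19,KSV21}.

\begin{lemma}\label{lem:density}
There is a set $D'\supseteq D$ with $|D'|\le2\gamma$ such that for every
$u\notin D'$ the set $N[u]$ has a cover by at most $k$ vertices of $D$.
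\end{lemma}
\begin{proof}
For every vertex $x$ fix $d(x)\in D\cap N[x]$, with $d(x)=x$ if $x\in D$.
Then $d(N[u])$ covers $N[u]$. Let $B$ be the set of all $u\notin D$ with
$|d(N[u])|>k$, and let $D'\coloneqq D\cup B$. We have to show that
$|B|\le\gamma$.

Contract every $x\notin D'$ into $d(x)$. This gives a $1$-shallow minor $H$
with vertex set $D'$. Let $u\in B$ and $x\in N[u]$. If
$x\in B\setminus\{u\}$, then $x$ is a neighbor of $u$ in $H$, and
otherwise $d(x)$ is. In both cases $d$ maps this neighbor to $d(x)$. Hence
$\deg_H(u)\ge|d(N[u])|\ge k+1>4\nabla_1$. Summing over $B$ gives
\[
 4\nabla_1|B|\le 2|E(H)|\le 2\nabla_1(|B|+\gamma),
\]
that is, $|B|\le\gamma$.\qed
\end{proof}

We fix such a set $D'$. The algorithm knows none of $D$, $D'$, $k$ and $t$.

\section{Hard sets and minimal hard sets}

The \emph{common closed neighborhood} of a nonempty set $S\subseteq V(G)$
is
\[
 C(S)\coloneqq\bigcap_{u\in S}N[u]=\{v\in V(G) : S\subseteq N[v]\}.
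\]
The following is the notion of Picavet~\cite{Pic26}, with closed
neighborhoods and without a restriction on $|S|$. For $|S|=1$ it is
essentially the test in the first phase of the algorithm of Lenzen et
al.~\cite{LPW13}.

\begin{definition}
Let $j\ge0$ be an integer. A nonempty set $S\subseteq V(G)$ is
\emph{$j$-hard} if every cover of $C(S)$ with at most $j$ vertices
meets~$S$. It is \emph{minimal $j$-hard} if, in addition, none of its
nonempty proper subsets is $j$-hard.
\end{definition}

Since $v\in C(N[v])$, every cover of $C(N[v])$ meets $N[v]$. Thus $N[v]$ is
$j$-hard for every $j$, and so it contains a minimal $j$-hard set.

\begin{lemma}\label{lem:hit}
Every $k$-hard set $S$ meets $D'$.
\end{lemma}
\begin{proof}
Take $u\in S$. If $u\notin D'$, then at most $k$ vertices of $D$ cover
$N[u]\supseteq C(S)$, and one of them lies in $S$ because $S$ is
$k$-hard.\qed
\end{proof}

The next lemma is the main step. Growing a set until an excluded biclique
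stops the process is a familiar idea in
domination~\cite{CHWW18,KSV21,PRS09}. What minimality adds is that the next
vertex can be taken from a single, arbitrary small cover. We therefore
never have to compare or count different covers.

\begin{lemma}\label{lem:tree}
There is a family $\Ff$ of at most $4k^{t-1}\gamma$ sets such that every
minimal $k$-hard set $S$ has a subset $T\in\Ff$ with $|T|=\min(|S|,t)$.
\end{lemma}
\begin{proof}
For every nonempty set $T$ that is not $k$-hard, fix a cover $A(T)$
of~$C(T)$ that has at most $k$ vertices and is disjoint from $T$. Define
\begin{align*}
 \Ff_1&\coloneqq\{\{u\} : u\in D'\},\\
 \Ff_{i+1}&\coloneqq\{T\cup\{a\} : T\in\Ff_i
   \text{ is not $k$-hard and } a\in A(T)\}.
\end{align*}
The members of $\Ff_i$ have size $i$, and $|\Ff_i|\le2k^{i-1}\gamma$. As
$k\ge2$, the family $\Ff\coloneqq\Ff_1\cup\dots\cup\Ff_t$ has at most
$4k^{t-1}\gamma$ members.

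Let $S$ be minimal $k$-hard. We show by induction that $S$ contains a
member of $\Ff_i$ for every $1\le i\le|S|$. For $i=1$ this is
Lemma~\ref{lem:hit}. Suppose that $i<|S|$ and that $T\in\Ff_i$ is contained
in $S$. By minimality, $T$ is not $k$-hard. The set $A(T)$ covers
$C(T)\supseteq C(S)$, so by hardness it contains some $a\in S$. Then
$T\cup\{a\}$ belongs to $\Ff_{i+1}$ and is contained in $S$.\qed
\end{proof}

\section{Counting dominators}

We can now bound the outcome of the election.

\begin{lemma}\label{lem:count}
Suppose that every vertex $v$ elects one element of a minimal $k$-hard set
$S_v\subseteq N[v]$. Then the elected vertices form a dominating set of
size at most $8tk^{t-1}\gamma$.
\end{lemma}
\begin{proof}
Every vertex is dominated by the vertex it elects. Using
Lemma~\ref{lem:tree}, assign each $v$ to a set $T\in\Ff$ with
$T\subseteq S_v$ and $|T|=\min(|S_v|,t)$. Consider the vertices assigned to
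one set $T$.
\begin{itemize}
\item If $|T|<t$, then all of them have $S_v=T$, and so they elect elements
of~$T$.
\item If $|T|=t$, then there are fewer than $2t$ of them. Indeed, they lie
in $C(T)$, and $t$ vertices of $C(T)\setminus T$ would form a $K_{t,t}$
with $T$.
\end{itemize}
In both cases they elect fewer than $2t$ distinct vertices. The total is at
most $2t|\Ff|\le8tk^{t-1}\gamma$.\qed
\end{proof}

\begin{example}
Both cases occur in $K_{2,n}$, where $t=3$. Let its sides be $\{a,b\}$
and~$X$, with $|X|=n>k$. The pair $\{a,b\}$ dominates the graph, and so
does every edge. A $k$-hard set must meet all these pairs, and it follows
that the minimal $k$-hard sets are $\{a,b\}$, $N[a]$ and $N[b]$. The first
is chosen by all of $X$ but is small. The other two are large, but each is
chosen only once.
\end{example}

\section{The algorithm}

If $\nabla_1$ is known, Lemma~\ref{lem:count} already describes an
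algorithm. To do without this knowledge, we choose nested sets for all
thresholds. Every vertex $v$ proceeds as follows, breaking ties by
identifiers.

\begin{tcolorbox}
\begin{enumerate}
\item Learn $N[x]$ for all $x\in N_2[v]$. Put $m\coloneqq|N_2[v]|$ and
$S^{m+1}\coloneqq N[v]$.
\item For $j=m,m-1,\dots,0$, let $S^j$ be a smallest $j$-hard subset
of~$S^{j+1}$.
\item Elect one vertex of $S^0$ into the dominating set.
\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:nested}
The algorithm is well defined and takes four rounds. The vertex elected by
$v$ lies in a minimal $k$-hard subset of $N[v]$.
\end{lemma}
\begin{proof}
The set $S^j$ exists because $S^{j+1}$ is $(j+1)$-hard and hence $j$-hard.
Step~1 takes three rounds and Step~3 takes one. Step~2 needs no
communication: for nonempty $S\subseteq N[v]$ we have
$C(S)\subseteq N_2[v]$, so $v$ knows $C(S)$ and the closed neighborhoods of
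all its elements.

Each $S^j$ with $j\le m$ is minimal $j$-hard and contains the elected
vertex. If $k\le m$, we take $S^k$. Let $k>m$. For nonempty
$S\subseteq N[v]$ we have $|C(S)|\le m$, so every cover of $C(S)$ contains
a cover with at most $m$ vertices. Hence $S$ is $k$-hard if and only if it
is $m$-hard, and we take $S^m$.\qed
\end{proof}

By Lemmas~\ref{lem:count} and~\ref{lem:nested}, the approximation factor is
at most $8t(4\nabla_1)^{t-1}$. It remains to compare this with
$\nabla_1^{4t\nabla_1+t}$. If $\nabla_1\ge2$, then
$8t\cdot4^{t-1}\le8^t\le\nabla_1^{3t}$, so the factor is at most
$\nabla_1^{4t}\le\nabla_1^{4t\nabla_1+t}$. If $1/2\le\nabla_1<2$, then
$t\le4$, and both expressions lie between positive absolute constants. This
proves Theorem~\ref{thm:main}.

\section{Conclusion}

We derived the theorem of Kublenz, Siebertz and Vigny from one edge count
and one search tree. The exponent in the approximation factor drops from
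$\Oof(t\nabla_1)$ to $\Oof(t)$, and the same four round algorithm serves
all classes with bounded expansion.

Our factor is still far above that of Picavet~\cite{Pic26}, whose algorithm
and number of rounds depend on the density bounds. We also make full use of
the large messages and unrestricted local computation of the LOCAL model.
We leave open whether a factor polynomial in $\nabla_1(G)$ can be achieved
without input parameters in an absolute constant number of rounds.

\end{document}
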